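\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\Dp}{\mathcal D}

\begin{document}

\title{Stable ultracompact gravastars in four and higher dimensions
with a positive cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study gravastars in $D\ge4$ dimensional Einstein gravity with a
cosmological constant $\Lambda\ge0$. The star consists of (I) a de Sitter
core, (II) a thin elastic shell of positive energy density and (III) a
vacuum exterior. An exact energy identity for the coupled perturbations of
shell and spacetime reduces the non-radial stability problem to the sign of
a quadratic form in three variables. We prove that, in every dimension,
gravastars with no growing mode in any multipole or sector exist if and only
if $\Lambda>0$. They can lie inside their own photon sphere while obeying the
dominant energy condition with subluminal wave speeds. In four dimensions
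there are also stable models with a light perfect fluid shell. The
compactness of a stable gravastar is less than $4/(1+\sqrt{D-2})^2$, and this
constant is optimal when the stiffness of the shell is unrestricted.
\end{abstract}

\maketitle

\section{Introduction}
Mazur and Mottola~\cite{MM} proposed that gravitational collapse may end in a
gravastar, an object with neither a singularity nor a black hole horizon. In
the version of Visser and Wiltshire~\cite{VW}, a single surface layer of
radius $R$ separates a vacuum condensate from empty space. There are then
three regions, each with its own equation of state (EOS): (I) Interior:
$r<R$, with pressure $-\rho_c$ and density $\rho_c>0$, (II) Shell: $r=R$, with
surface density $\sigma$ and surface pressure $p$, and (III) Exterior: $r>R$,
with no matter.

Ghosh, Ray, Rahaman and Guha~\cite{Ghosh} extended the gravastar to $D$
dimensions with a cosmological constant. They inferred stability from radial
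variations of an entropy functional with the boundaries of the shell held
fixed. Radial oscillations of the shell, with $\Lambda\ne0$ or $D>4$, have
been studied by several authors~\cite{Carter,HI,SJ,EPP}. In particular,
Horvat and Iliji\'c~\cite{HI} showed in four dimensions that $\Lambda>0$
permits shells under tension, $p<0$.

The known results on non-radial perturbations, which began with Pani et
al.~\cite{Pani}, are mostly negative. Yang, Bonga and Pan~\cite{YBP} found
that a shell with $\sigma>0$ and $p>0$ warps at short wavelengths, and
concluded that asymptotically flat gravastars obeying the weak energy
condition are unstable. Pitre, Schneider and Poisson~\cite{PSP} found
numerically that a fluid shell with a flat interior is unstable in every
multipole $\ell\ge2$ that they sampled. Macedo and Pani~\cite{MP} found
numerically a window of polar stability for a shell with $\sigma=0$ and $p>0$,
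which violates the dominant energy condition. For test membranes on a fixed
background, Mour\~ao, Nat\'ario and Vicente~\cite{MNV} suggested that tension
could remove the short wavelength instability, although tension alone does
not give stability~\cite{LL}. To our knowledge, no gravastar has been proved
stable in all multipoles, in any dimension.

Our aim is to supply such a proof for the thin shell model with $\sigma>0$
and $\sigma+p>0$. We call a gravastar \emph{stable} if it has no
exponentially growing mode of scalar, vector or tensor type in any multipole.
Let $d=D-2$, and let $\mathcal C=\mu/R^{d-1}$ be the compactness, where $\mu$
is the exterior mass parameter ($\mathcal C=2GM/R$ for $D=4$). We establish
the following results.

(A) \emph{For every $D\ge4$ and every $\Lambda>0$ there is an open set of
stable gravastars which lie inside their photon sphere, that is,
$\mathcal C>2/(d+1)$. They obey the dominant energy condition, and all wave
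speeds in the shell are less than that of light.}

(B) \emph{For $D=4$ and every $\Lambda>0$ there are stable gravastars whose
shell is a perfect fluid with subluminal sound speed, obeying the dominant
energy condition.}

(C) \emph{Every stable gravastar has $p\le0$, $\Lambda>0$ and}
\begin{equation}
\mathcal C<\frac{8\Lambda R^2}{(d-1)d(d+1)},\qquad
\mathcal C<\frac{4}{(1+\sqrt d)^2}. \label{main}
\end{equation}
\emph{If the elastic moduli are unrestricted, the last constant is the
supremum of $\mathcal C$ over stable gravastars, in every dimension.}

The need for $p\le0$ is the warping criterion of Ref.~\cite{YBP}, which we
confirm with the full gravitational coupling. The main new content is the
existence of stable stars, the optimality in (C), and the energy identity
behind them.

The paper is planned as follows. Sec.~2 fixes the geometry, Sec.~3 describes
the three regions and Sec.~4 joins them. The perturbed field equations and
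junction conditions are obtained in Sec.~5. In Sec.~6 we treat the energy,
stability, EOS and size of the star and prove (A)--(C). Sec.~7 contains the
discussions and conclusions.

\section{The spacetime geometry}
We set $8\pi G_D$ and the speed of light to unity, and measure lengths in
units of $R$. The shell is then at $r=1$ and $\mathcal C=\mu$. On either side
of it the metric is
\begin{equation}
ds^2=-N^2dt^2+dz^2+r^2d\Omega_d^2,\qquad r'=\sqrt f,\qquad
f=1-\frac{\mu_0}{r^{d-1}}-\beta_0r^2,
\end{equation}
where $\mu_0,\beta_0$ are constants, a prime denotes $d/dz$, and
$N\propto\sqrt f$ equals $1$ at the shell. A dot will denote the proper time
derivative $\partial_\tau=N^{-1}\partial_t$. We define
\begin{equation}
k=\frac{r'}{r},\qquad a=\frac{N'}{N},\qquad g=k-a,\qquad
n=\frac{(d+1)\mu_0}{2r^{d-1}} .
\end{equation}
Here $a$ and $k$ are the timelike and angular extrinsic curvatures of a
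cylinder of constant $r$. Differentiation gives
\begin{equation}
kg=\frac{1-n}{r^2},\qquad k'=-kg,\qquad a'=ga-\frac{(d-1)n}{r^2}. \label{bg}
\end{equation}
The photon sphere is at $n=1$.

\section{Modelling the gravastar}

\subsection{Interior spacetime}
Regularity at the centre requires $\mu_0=0$, so that
\begin{equation}
f_-=1-(\beta+\beta_c)r^2,\qquad \beta=\frac{2\Lambda}{d(d+1)},\qquad
\beta_c=\frac{2\rho_c}{d(d+1)}>0 .
\end{equation}
We write $x=\sqrt{f_-(1)}>0$. The core therefore contains no horizon.

\subsection{Intermediate thin shell}
The shell is an isotropic elastic medium~\cite{CQ} in an unsheared state. We
assume $\sigma>0$ and $h\equiv\sigma+p>0$. Under a small deformation the
pressure changes by $\delta p=c^2\delta\sigma$, and there is a trace-free
stress equal to $-2hc_T^2$ times the trace-free strain, with $c_T^2\ge0$. The
numbers $\sigma,p,c^2,c_T^2$ are independent Taylor coefficients of the stored
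energy function. A perfect fluid has $c_T=0$. We put
\begin{equation}
\gamma=\frac{2(d-1)}{d}\,c_T^2\ \ge c_T^2 .
\end{equation}
The squared speeds of compressional, shear and transverse waves are
$c^2+\gamma$, $c_T^2$ and $-p/\sigma$. Thus a shell with $c^2>0$,
$c^2+\gamma<1$ and $p<0$ is causal and obeys the dominant energy condition.

\subsection{Exterior spacetime}
Outside the shell we have the Schwarzschild--Tangherlini--de Sitter function
\begin{equation}
f_+=1-\frac{\mu}{r^{d-1}}-\beta r^2,\qquad y=\sqrt{f_+(1)}>0 .
\end{equation}
The static region ends at the cosmological horizon if $\Lambda>0$, and at
infinity if $\Lambda=0$. We write $n_s=(d+1)\mu/2$ for the value of $n$ just
outside the shell.

\section{Junction condition}
Let $[\,\cdot\,]$ denote the exterior value minus the interior value at the
shell. Israel's conditions~\cite{Israel} require a continuous induced metric
and give the surface stress
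$\mathcal S^i{}_j=-[K^i{}_j]+\delta^i_j[K]$. Since $k_-=x$ and $k_+=y$,
\begin{equation}
\sigma=d(x-y),\qquad p=[a]+(d-1)[k],\qquad
h=-[g]=\frac1x+\frac{n_s-1}{y}. \label{static}
\end{equation}
Put $v=y/x\in(0,1)$ and $\epsilon=x-y$. From $\mu=x^2-y^2+\beta_c$ and
$1-x^2=\beta+\beta_c$ we obtain two forms of $p=h-\sigma$:
\begin{align}
yp&=v-1+\frac{(d+1)\mu}{2}-\frac{dv\,(\mu-\beta_c)}{1+v},\label{p1}\\
2yp&=(d-1)\epsilon^2+\Big(d+1-\frac{2\epsilon}{x}\Big)\beta_c
-\frac{2\epsilon\beta}{x}.\label{p2}
\end{align}
We may use $(\mu,v,\beta_c)$ as parameters, with
$x^2=(\mu-\beta_c)/(1-v^2)$. They fix only the product $\Lambda R^2$, so a
solution with $\beta>0$ can be scaled to any $\Lambda>0$.

\section{Perturbed field equations and junction conditions}
A growing mode is a perturbation proportional to $e^{st}$, with
$\mathrm{Re}\,s>0$, which is not pure gauge, is regular at the centre and is
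outgoing. Outgoing means that its master variable behaves as $e^{-sr_*}$, up
to a power, as $r_*=\int dz/N\to\infty$. For $\Lambda>0$ this is regularity on
the future cosmological horizon. Integrations by parts then leave boundary
terms only at the shell. We write
\begin{equation}
L=\ell(\ell+d-1),\qquad \lambda=L-d,\qquad w=dn_s .
\end{equation}

We use the following results of Kodama and Ishibashi~\cite{KI}. For
$\ell\ge2$ and $s\ne0$, the linearized vacuum equations of each type are
equivalent to one master equation, and every solution of it yields a metric
perturbation. For $\ell=1$, scalar perturbations of the exterior are pure
gauge, and vector perturbations reduce to a stationary rotation.

\subsection{Radial perturbations}
By Birkhoff's theorem only the radius $\mathsf r(\tau)$ of the shell changes.
It obeys~\cite{VW}
\[
\sqrt{f_-+\dot{\mathsf r}^2}-\sqrt{f_++\dot{\mathsf r}^2}=\frac{\sigma\mathsf r}{d},
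\qquad \frac{d\sigma}{d\mathsf r}=-\frac{hd}{\mathsf r}.
\]
Expansion to second order about $\mathsf r=1$ gives
$(1/y-1/x)s^2=-[a'/k]-(d-1+dc^2)h$. By Eq.~(\ref{bg}),
$a'=dkg-g^2-(d-1)$ at the shell. Hence no radial mode grows if
\begin{equation}
(dc^2-1)\,h>\Big[\frac{g^2+d-1}{k}\Big]. \label{radial}
\end{equation}

\subsection{Tensor and vector perturbations}
For a tensor perturbation $\delta g_{AB}=2r^2\phi\,\mathbb T_{AB}$, where
$A,B$ are angular indices, the master equation is
$(Nr^d\phi')'=(s^2/N+LN/r^2)r^d\phi$. The junction conditions are $[\phi]=0$
and $[\phi']=2hc_T^2\phi$. Multiplying by $\bar\phi$ and integrating over both
regions, we get
\[
\int\Big(N|\phi'|^2+\frac{s^2}{N}|\phi|^2+\frac{LN}{r^2}|\phi|^2\Big)r^ddz
+2hc_T^2|\phi(1)|^2=0 .
\]
For $\mathrm{Re}\,s>0$ this forces $\phi=0$.

For a vector perturbation with $\ell\ge2$ we can take
$\delta g_{\tau A}=r^{2-d}\Omega'\mathbb V_A$ and
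$\delta g_{zA}=r^{2-d}\dot\Omega\,\mathbb V_A$, where
$(Nr^{-d}\Omega')'=(s^2/N+\lambda N/r^2)r^{-d}\Omega$. At the shell,
$\delta K^\tau{}_A=-\frac12\lambda\Omega\,\mathbb V_A$ and
$\delta K_{AB}=-s\Omega\,\nabla_{(A}\mathbb V_{B)}$. If the material is
displaced by $\xi\,\mathbb V^A$, the junction conditions read
\[
[\Omega']=0,\qquad \lambda[\Omega]=2h(s\xi+\Omega'),\qquad
s[\Omega]=-2hc_T^2\xi .
\]
We multiply the master equation by $\bar s\bar\Omega$, integrate and take the
real part. After division by $\mathrm{Re}\,s$,
\[
\int\Big(N|\Omega'|^2+\frac{|s\Omega|^2}{N}+\frac{\lambda N}{r^2}|\Omega|^2\Big)
\frac{dz}{r^d}+\frac{\lambda}{2h}\big|[\Omega]\big|^2+2hc_T^2|\xi|^2=0 .
\]
Thus $\Omega=0$, and then $\xi=0$. For $\ell=1$ and $s\ne0$ the metric
perturbation is pure gauge, so the shell has no momentum density and is
undisturbed. Tensor and vector modes therefore never grow.

\subsection{Scalar perturbations of the interior and exterior}
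Let $Y$ be a scalar harmonic with $\ell\ge2$. In the Regge--Wheeler gauge,
\[
ds^2=-N^2(1+2F_0Y)dt^2+2NF_1Y\,dt\,dz+(1+2F_2Y)dz^2+r^2(1+2FY)d\Omega_d^2 .
\]
We introduce the background functions
\begin{equation}
\begin{gathered}
H=\lambda+dn,\qquad P=\frac{H}{r^2}=\frac L{r^2}-dkg,\qquad
W=\frac{(d-1)\lambda k}{H},\\
\omega=\frac{2(d-1)n}{H},\qquad Q=\frac{L(1-\omega)}{r^2},
\end{gathered}
\end{equation}
and note that $P'/P=W-(d+1)k$. Consider a cylinder displaced to
$z=z_0+\zeta(t)Y$. Its induced metric is
$-(1+2\alpha Y)d\tau^2+r^2(1+2qY)d\Omega_d^2$, with $\alpha=F_0+a\zeta$ and
$q=F+k\zeta$. Its extrinsic curvature changes by
\[
\delta K^\tau{}_\tau=uY,\quad \delta K^\tau{}_A=m\nabla_AY,\quad
\delta K^A{}_B=\frac\theta d\,Y\delta^A_B-\zeta(\nabla^A\nabla_BY)^{\rm TF},
\]
where TF denotes the trace-free part and
\[
u=F_0'-aF_2+\dot F_1+a'\zeta+\ddot\zeta,\qquad m=\tfrac12F_1+\dot\zeta,\qquad
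\theta=d(F'-kF_2)+P\zeta .
\]
The two Codazzi equations and the Gauss equation of the cylinder are
\begin{gather}
u=\dot m+g\alpha-\frac{d-1}{d}\Big(\theta-\frac{\lambda\zeta}{r^2}\Big),
\qquad \dot\theta+dg\dot q=\frac{Lm}{r^2},\label{codazzi}\\
d\ddot q+\frac{L\alpha+(d-1)\lambda q}{r^2}=dku+\big(a+(d-1)k\big)\theta .
\label{gauss}
\end{gather}
The Hamiltonian constraint, written for $\zeta=0$, and the trace-free angular
equation are
\begin{equation}
\theta'+(d+1)k\theta=\frac{(d-1)\lambda F}{r^2}+PF_2,\qquad
F_0+F_2+(d-2)F=0 .\label{ham}
\end{equation}

Now define
\begin{equation}
\eta=\theta/P,\qquad \psi=q-k\eta,\qquad \chi=\eta-\zeta .
\end{equation}
Both $\psi$ and $\chi$ are independent of $\zeta$. The second of
Eqs.~(\ref{codazzi}) gives $m=\dot\eta+(dr^2g/L)\dot\psi$. We insert this and
the expression for $u$ into Eq.~(\ref{gauss}) and divide by $P$, which gives
\begin{equation}
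\frac{dr^2}{L}\ddot\psi+\alpha-a\eta+\frac{(d-1)\lambda}{H}\,q-W\zeta=0 .
\label{E}
\end{equation}
Next set $\zeta=0$, so that $F=\psi+k\chi$ and $F'=P\chi/d+kF_2$. The
Hamiltonian constraint becomes $\chi'+W\chi=(d-1)\lambda F/H+F_2$. In the
derivative of $\psi=F-k\chi$ the terms in $F_2$ then cancel, leaving
\begin{equation}
\Dp\psi\equiv\psi'+W\psi=\frac{L}{dr^2}\,(\eta-\zeta). \label{D}
\end{equation}
Elimination of $F_0$ and $F_2$ from Eq.~(\ref{E}) by Eqs.~(\ref{ham}) gives
\[
\frac{dr^2}{L}\ddot\psi=\chi'+\big(a+(d-2)k-W\big)\chi-d(1-\omega)\psi ,
\]
or, by Eq.~(\ref{D}),
\begin{equation}
\ddot\psi=(\Dp\psi)'+(a+dk-W)\Dp\psi-Q\psi . \label{master}
\end{equation}
This is the scalar master equation of Ref.~\cite{KI}, whose variable is
$(2d/L)r^{d/2}\psi$.

\subsection{Scalar junction conditions}
For $\ell\ge2$ the above form of the induced metric fixes the coordinates on
the shell. Hence $\alpha$ and $q$ are the same on its two sides. Let the
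material be displaced by $\xi\nabla^AY$, and define
\begin{equation}
J=[\theta]=[P\eta],\qquad \Xi=J-dhq,\qquad P_-=\lambda,\qquad P_+=\lambda+w .
\end{equation}
The remaining Israel conditions are
\[
\delta\sigma=-J,\qquad \delta p=[u]+\frac{d-1}{d}J,\qquad [m]=-hs\xi,\qquad
[\zeta]=-2hc_T^2\xi .
\]
The jump of the second Codazzi equation gives $\Xi=-Lh\xi$. The jump of the
first, together with $\delta p=c^2\delta\sigma$, then determines $\alpha$. The
junction conditions thus reduce to
\begin{equation}
h\alpha=\frac{s^2+\gamma\lambda}{L}\,\Xi+c^2J,\qquad
E_0\equiv(d-1)\lambda[\zeta]-\frac{d\gamma\lambda}{L}\,\Xi=0 .\label{junc}
\end{equation}

A mode is therefore described by three numbers $V=(\eta_+,\eta_-,q)$ and two
solutions of Eq.~(\ref{master}) with shell values $\psi_\pm=q-k_\pm\eta_\pm$.
Eq.~(\ref{D}) fixes $\zeta_\pm$ and Eq.~(\ref{junc}) fixes $\alpha$. What
remains is $E_+=E_-=E_0=0$, where $E_\pm$ is the left side of Eq.~(\ref{E}) on
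the two faces of the shell.

\subsection{Dipole perturbations}
For $\ell=1$ we have $\lambda=0$, and $P=0$ in the core. There the Hamiltonian
constraint reads $(r^{d+1}\theta)'=0$, so regularity gives $\theta_-=0$.
Outside we choose the gauge in which the metric is unperturbed. The exterior
has no Killing vector of this harmonic type, so the displacement $\zeta_+$ is
itself proportional to $e^{st}$. We have $\alpha=a_+\zeta_+$, $q=y\zeta_+$ and
$J=w\zeta_+$. The first of Eqs.~(\ref{junc}) is the Euler equation of the
shell and still holds. Since $n_s-hy=1-v$, it becomes
\[
\big\{(1-v)s^2+c^2w-ha_+\big\}\zeta_+=0 .
\]
If $\zeta_+=0$, the metric and stress of the shell are unperturbed, and only a
gauge transformation of the core remains. Hence no dipole mode grows if
\begin{equation}
\frac{c^2}{h}>\frac{a_+}{w}. \label{dipole}
\end{equation}

\section{Physical features of the models}

\subsection{Energy content}
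For $\ell\ge2$ we define $\kappa=d(d-1)\lambda/L$ and two quadratic forms in
$V$,
\begin{align}
T&=\frac{J^2}{h}-d\,[kP\eta^2],\\
U_0&=\frac{c^2J^2}{h}+\frac{\gamma\lambda\,\Xi^2}{Lh}-[aP\eta^2]
+(d-1)\lambda\big(2q[\eta]-[k\eta^2]\big).
\end{align}
As a form in $(\eta_+,\eta_-)$, $T$ has determinant $P_+P_-L\sigma/h>0$, and
its $\eta_-^2$ coefficient is positive. It is therefore positive definite.

Let $\tilde V$ be any second triple, with associated quantities
$\tilde\theta,\tilde\psi,\tilde J$. At the shell we have
\[
W\tilde\theta=(d-1)\lambda(\tilde q-\tilde\psi),\qquad
[\tilde\theta\psi]=\tilde Jq-[kP\tilde\eta\eta],\qquad
\zeta=\eta-\frac dL\Dp\psi .
\]
Substituting these and the value of $\alpha$ from Eq.~(\ref{junc}), we obtain
\begin{equation}
[\tilde\theta E]+\tilde qE_0=\frac{s^2}{L}T(\tilde V,V)+U_0(\tilde V,V)
-\kappa[\tilde\psi\,\Dp\psi], \label{polar}
\end{equation}
where $T$ and $U_0$ now denote the symmetric bilinear forms. On the other
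hand, multiplying Eq.~(\ref{master}) by $Nr^d\bar\psi$ and integrating gives
$-[\bar\psi\,\Dp\psi]=I_+(s)+I_-(s)$, where
\begin{equation}
I_\pm(s)=\int_\pm\Big(\frac{s^2}{N^2}|\psi|^2+|\Dp\psi|^2+Q|\psi|^2\Big)Nr^ddz
\end{equation}
is taken over the exterior or the interior. With $\tilde V=\bar V$, every mode
thus obeys the exact identity
\begin{equation}
\frac{s^2}{L}T(\bar V,V)+U_0(\bar V,V)+\kappa\big(I_+(s)+I_-(s)\big)=0 .
\label{energy}
\end{equation}
The coefficient of $s^2$ is positive for a nontrivial mode. Hence $s^2$ is
real, and growth requires negative potential energy.

Let $Z_\pm$ be the infimum of $I_\pm(0)$ over functions equal to $1$ at the
shell and vanishing for large $r_*$. Put
\begin{equation}
U=U_0+\kappa\,(Z_+\psi_+^2+Z_-\psi_-^2).
\end{equation}
We arrive at the following criterion. \emph{If $U$ is positive semidefinite,
the multipole $\ell$ has no growing scalar mode. If $Q\ge0$ outside the shell,
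the converse also holds.}

The first statement follows from Eq.~(\ref{energy}). For the second, let
$Z_\pm(s)$ be the minimum of $I_\pm(s)$ for real $s>0$, with value $1$ at the
shell. The minimizers are the regular and outgoing solutions of
Eq.~(\ref{master}), and they satisfy $\Dp\psi_\pm=\mp Z_\pm(s)\psi_\pm$. The
functions $Z_\pm(s)$ are concave in $s^2$, hence continuous. They tend to
$Z_\pm$ as $s\to0$ and to infinity as $s\to\infty$. The form
\[
s^2T/L+U_0+\kappa\big(Z_+(s)\psi_+^2+Z_-(s)\psi_-^2\big)
\]
is therefore positive definite for large $s$. If $U$ has a negative direction,
this form has a null vector $V\ne0$ at some $s>0$. The right side of
Eq.~(\ref{polar}) then vanishes for all $\tilde V$. Thus $E_\pm=E_0=0$, and we
have a growing mode.

It is useful to rearrange $U$. With $\Delta=[\eta]$ we have
$J=P_+\Delta+w\eta_-$ and $\Xi=L\Delta+d[g\psi]$, and
\begin{align*}
-[aP\eta^2]&=-\lambda[a]\eta_-^2-\frac{a_+}{w}\big(J^2-\lambda P_+\Delta^2\big),\\
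2q[\eta]-[k\eta^2]&=2\psi_+\Delta+y\Delta^2-[k]\eta_-^2 .
\end{align*}
Using Eq.~(\ref{static}) and writing $X=L\Delta$, we find
\begin{equation}
U=\Big(\frac{c^2}{h}-\frac{a_+}{w}\Big)J^2-\lambda p\,\eta_-^2
+\frac\lambda L\,\mathcal B, \label{U}
\end{equation}
where
\begin{equation}
\begin{split}
\mathcal B={}&\Big(\frac{a_+P_+}{w}+(d-1)y\Big)\frac{X^2}{L}+2(d-1)X\psi_+
+\frac\gamma h\big(X+d[g\psi]\big)^2\\
&+d(d-1)\big(Z_+\psi_+^2+Z_-\psi_-^2\big).
\end{split}\label{B}
\end{equation}
The first coefficient in Eq.~(\ref{U}) is the one that appears in
Eq.~(\ref{dipole}). Consequently \emph{a gravastar is stable if $p\le0$,
Eqs.~(\ref{radial}) and (\ref{dipole}) hold, and $\mathcal B$ is positive
definite in $(X,\psi_+,\psi_-)$ for all $\ell\ge2$.}

\subsection{Bounds on the field energy}
We bound $Z_\pm$ by completing a square, following Ishibashi and
Kodama~\cite{IK}. For a Lipschitz function $S(z)$,
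\[
\big(|\Dp\psi|^2+Q|\psi|^2\big)Nr^d
=\Big(|\Dp\psi+S\psi|^2+\frac{\Psi}{r^2}|\psi|^2\Big)Nr^d
-\big(Nr^dS|\psi|^2\big)',
\]
where $\Psi=r^2\{Q+S'+(a+dk-2W)S-S^2\}$. If $\Psi\ge0$ in the region
concerned, then $Z_\pm\ge\pm S(1)$. For a constant $\nu$, Eq.~(\ref{bg}) gives
\begin{align}
S=\nu k:&\qquad \Psi=(L-d\nu f)(1-\omega)-2\nu(1-n)-\nu(\nu-3)f,\label{Psi}\\
S=g:&\qquad \Psi=\lambda+1-r^2g^2 .\label{Psig}
\end{align}
The expression (\ref{Psi}) increases with $L$ when its first two factors are
positive. It is then enough to check the lowest multipole under consideration.

In the core $n=\omega=0$. The choice $\nu=-(d+1)$ gives
$\Psi=L+2(d+1)-4(d+1)f\ge0$. Outside, the choice $\nu=2$ gives, for $\ell=2$,
\[
\Psi=2(1-f)(d-1-d\omega)+2(2n-\omega),
\]
which is positive when $dn\le d+2$. Hence, for all $\ell\ge2$,
\begin{equation}
Z_-\ge(d+1)x,\qquad\text{and}\qquad Z_+\ge2y\ \text{ if }\ n_s\le\frac{d+2}{d}.
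\label{Z}
\end{equation}

\subsection{Stability}
We now prove (A). We start from the limiting configuration
\begin{equation}
\mu=\frac2{d+1},\qquad v=\frac{d-1}{d+1},\qquad \beta_c=0 . \label{ref}
\end{equation}
It has $x^2=(d+1)/2d$, $\beta=(d-1)/2d$, $p=0$ and $h=1/x$. The shell sits on
the photon sphere, so that $g_+=0$, $a_+=y$, $w=d$ and $P_+=L$.
Eq.~(\ref{radial}) becomes
\begin{equation}
c^2>c_*^2\equiv\frac{d+3}{d(d+1)},
\end{equation}
and this implies Eq.~(\ref{dipole}), which reads $c^2>v/d$. For the moment we
set $\gamma=1-c_*^2>0$.

We claim that $Z_+\ge\nu y$ with the following values of $\nu$:
\[
\begin{array}{c|ccc}
 & d=2 & d=3,4,5 & d\ge6\\ \hline
\ell=2 & 11/2 & 3 & 2\\
\ell\ge3 & 7 & 4 & 4
\end{array}
\]
We show that $\Psi>0$ from the shell up to and including the horizon. In this
region $0<n\le1$ and $1-\omega=(\lambda-(d-2)n)/(\lambda+dn)$. The maximum of
$f$ is attained at $r^{d+1}=1/x^2$, so
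\begin{equation}
0\le f\le1-\Big(\frac{d+1}{2d}\Big)^{v}<\frac{d-1}{2d}. \label{fmax}
\end{equation}
For $d=2,3,4,5$ this gives $f<\frac1{10},\frac15,\frac14,\frac3{10}$
respectively. The entry $\nu=2$ has been proved above, and there are three
further cases.

(a) Let $d\ge3$, $\ell=3$ and $\nu=4$. Then $L-4df>d+8$ and $4f<2$. Hence
\begin{align*}
H\Psi&>(d+8)\big(2d+6-(d-2)n\big)-(10-8n)(2d+6+dn)\\
&=(d-2)\big(2d+6-(d+8)n\big)+6(d+8)n+8dn^2>0 .
\end{align*}

(b) Let $d=3,4,5$, $\ell=2$ and $\nu=3$. Then
$\Psi=(2d+2-3df)(1-\omega)-6(1-n)$. For $d=3,4$ the first factor exceeds $6$
and $1-\omega\ge1-n$. For $d=5$ it exceeds $15/2$ and
$1-\omega\ge\frac45(1-n)$. Thus $\Psi>0$.

(c) Let $d=2$. Then $f=1-2n/3-1/(4n^2)$ is concave in $n$. Its tangent at
$n=3/4$ gives $f\le(14n-9)/27$, and in particular $n\ge9/14$. For $\ell=2$ and
$\nu=11/2$,
\[
(2+n)\Psi=11(n^2+n)-10-\frac{11}{4}(18+5n)f\ge\frac{418n^2-1089n+702}{108}.
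\]
The numerator decreases on $[0,1]$ and equals $31$ at $n=1$. For $\ell=3$ and
$\nu=7$ we have $\Psi>\frac56(12-\frac{14}{10})-5-\frac{28}{10}>0$. This
proves the claim.

We insert $Z_+\ge\nu y$ and $Z_-\ge(d+1)x$ into Eq.~(\ref{B}) and minimize over
$\psi_+$ and $\psi_-$. The resulting lower bound for $\mathcal B$ is positive
definite precisely when
\begin{equation}
\frac vd+\frac{(d-1)v}{L}+\Gamma>\frac2\nu,\qquad
\frac1\Gamma=\frac{d(d+1)}{d^2-3}+\frac{2d^2}{(d+1)^2(d-1)} . \label{final}
\end{equation}
For $\ell=2$ the middle term equals $v^2/2$. For $\ell\ge3$ we drop it. The
quantity $\Gamma$ increases with $d$, and so does $v/d+v^2/2$ for $d\ge3$.
Eq.~(\ref{final}) then follows from the arithmetic below.
\begin{itemize}
\item For $d=2$, $\Gamma=\frac9{62}$. We have
$\frac16+\frac1{18}+\frac9{62}>\frac4{11}$ and $\frac16+\frac9{62}>\frac27$.
\item For $d=3$, $\Gamma=\frac{16}{41}$. We have
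$\frac16+\frac18+\frac{16}{41}>\frac23$ and $\frac16+\frac{16}{41}>\frac12$.
\item For $d\ge4$, $\Gamma\ge\frac{975}{1916}>\frac12$ and $v^2/2>\frac16$.
This settles the entries $\nu=4$ and $\nu=3$.
\item For $d\ge6$, $\Gamma\ge\frac{2695}{4222}$ and
$v/d+v^2/2\ge\frac{55}{147}$. Their sum exceeds $1$, which settles $\nu=2$.
\end{itemize}

These estimates survive a small change of the parameters, uniformly in $\ell$.
Indeed, the bounds on $Z_+$ rest on two strict inequalities $\Psi>0$, for
$\ell=2$ and $\ell=3$, on a compact interval which ends at a simple zero of
$f$. Moreover, the lower bound for $\mathcal B$ is continuous in the
parameters and in $1/L$, and it is positive definite on the compact set
$1/L\in\{\frac1{2d+2}\}\cup[0,\frac1{3d+6}]$.

We can therefore lower $\gamma$ slightly and choose $c^2>c_*^2$ with
$c^2+\gamma<1$. Next we lower $v$ slightly. At $\mu=2/(d+1)$ and $\beta_c=0$,
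Eq.~(\ref{p1}) reads
\[
yp=v\Big(1-\frac{2d}{(d+1)(1+v)}\Big),
\]
so $p$ becomes negative. Finally we raise $\mu$ and $\beta_c$ by amounts small
enough to keep $p<0$. The resulting star has $\rho_c>0$, $\Lambda>0$ and
$n_s>1$. Its shell is causal, obeys the dominant energy condition, and meets
all the stability conditions of Sec.~6.1. These conditions are open in
$(\mu,v,\beta_c,c^2,c_T^2)$, which proves (A).

\subsection{Equation of state}
We next prove (B), which says that shear rigidity is not essential in four
dimensions. Take $d=2$, $\gamma=0$ and
\[
c^2=\frac9{10},\qquad x=\frac34,\qquad y=x-\epsilon,\qquad \beta_c=\epsilon^2,
\]
with $\epsilon>0$ small. Then $\beta=\frac7{16}-\epsilon^2>0$,
$\sigma=2\epsilon$, $w=\frac92\epsilon$, and
\[
h=\tfrac{11}9\epsilon+O(\epsilon^2),\qquad
p=-\tfrac79\epsilon+O(\epsilon^2),\qquad a_+=-\tfrac7{12}+O(\epsilon).
\]
To first order, the two sides of Eq.~(\ref{radial}) are
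$\frac{44}{45}\epsilon$ and $\frac{16}{27}\epsilon$, so it holds.
Eq.~(\ref{dipole}) holds because $a_+<0$.

For $\ell\ge2$ we use $P_+\Delta=J-w\eta_-$ to write Eq.~(\ref{U}) as
\[
\begin{split}
U={}&\frac{c^2J^2}{h}-\lambda p\,\eta_-^2
-a_+\big(2J\eta_--w\eta_-^2+P_+\Delta^2\big)\\
&+\lambda\big(2\psi_+\Delta+y\Delta^2\big)
+\kappa\big(Z_+\psi_+^2+Z_-\psi_-^2\big).
\end{split}
\]
We drop the positive terms in $\Delta^2$ and $\psi_-^2$, use $Z_+\ge2y$ and
minimize over $\psi_+$. Since $\lambda\ge4$ and $\lambda L/P_+^2\le3/2$,
\[
U\ge\frac{c^2J^2}{h}+4|p|\eta_-^2+|a_+|\big(2J\eta_--w\eta_-^2\big)
-\frac3{8y}(J-w\eta_-)^2 .
\]
The right side does not depend on $\ell$. With $J=\epsilon\hat J$ it equals
\[
\epsilon\Big(\frac{81}{110}\hat J^2+\frac76\hat J\eta_-+\frac{35}{72}\eta_-^2\Big)
+O(\epsilon^2)\,\big(\hat J^2+\eta_-^2\big).
\]
This is positive definite for small $\epsilon$, because
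$\frac{81}{110}\cdot\frac{35}{72}=\frac{63}{176}>\frac{49}{144}$. This
proves (B).

\subsection{Size}
It remains to prove (C). Suppose that $p>0$. For large $\ell$ we have $Q>0$,
and a trial function which falls linearly to zero within a distance $1/\ell$
of the shell shows that $Z_\pm=O(\ell)$. Take $J=q=0$ and $\eta_-=1$. Then $X$
and $\psi_\pm$ are bounded as $\ell\to\infty$, and Eq.~(\ref{U}) gives
$U=-\lambda p+O(\ell)<0$. By the criterion of Sec.~6.1 there is a growing
mode. A stable gravastar therefore has $p\le0$.

Since $\epsilon<x$, Eq.~(\ref{p2}) now gives
$(d-1)(\epsilon^2+\beta_c)<2\epsilon\beta/x$. This forces $\beta>0$ and
$(d-1)\epsilon<2\beta/x$. It follows that
\[
\mu=2\epsilon y+\epsilon^2+\beta_c<\frac{4\beta y+2\beta\epsilon}{(d-1)x}
<\frac{4\beta}{d-1},
\]
which is the first inequality of Eq.~(\ref{main}). From Eq.~(\ref{p1}) with
$\beta_c>0$ we obtain, writing $b=\sqrt d$,
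\begin{equation}
\mu<\frac{2(1-v^2)}{d+1-(d-1)v}\le\frac4{(1+b)^2}\equiv\mu_* .
\end{equation}
The last step is equivalent to $\big((b+1)v-(b-1)\big)^2\ge0$. For $d=2$ this
bound on static shells with $p\le0$ can also be read off from Eqs.~(25) and
(29) of Ref.~\cite{HI}.

We finally show that stable stars approach $\mu_*$. The limiting configuration
has
\[
v=\frac{b-1}{b+1},\qquad x^2=\frac1b,\qquad \beta_c=p=0,\qquad n_s=1+v^2,
\qquad g_+=-\frac vx .
\]
Here $a_+>0$, so we may drop the first term of Eq.~(\ref{B}). After inserting
$\ell$-independent bounds on $Z_\pm$, what remains does not depend on $\ell$.
It is positive definite for large $\gamma$ provided that it is so on the plane
$X+d[g\psi]=0$. On that plane it equals
\[
d(d-1)\Big\{\Big(Z_++\frac{2v}{x}\Big)\psi_+^2+\frac2x\psi_+\psi_-
+(d+1)x\,\psi_-^2\Big\},
\]
so we need
\begin{equation}
(d+1)(xZ_++2v)>b . \label{need}
\end{equation}

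For $d\le4$, Eq.~(\ref{Z}) gives $xZ_+\ge2v/b$. Eq.~(\ref{need}) then follows
from $2(d+1)(b-1)>d$. For $d\ge5$ we use $S=\min(g,0)$. Outside the photon
sphere $S=0$ and $\Psi=L(1-\omega)>0$. Inside it $a>0$, so
$r|g|=(n-1)/\sqrt f$ decreases outward. Eq.~(\ref{Psig}) then gives
$\Psi\ge\lambda+1-v^2b>0$. Hence $xZ_+\ge-v$, and Eq.~(\ref{need}) follows from
$b^2(b-2)>1$, which holds for $d\ge5$.

We fix $\gamma$ large, and $c^2$ large enough for Eqs.~(\ref{radial}) and
(\ref{dipole}). All these conditions persist nearby. By Eq.~(\ref{p1}),
lowering $\mu$ at fixed $v$ makes $p$ negative, and $p$ stays negative for
sufficiently small $\beta_c>0$. We thus obtain stable gravastars with $\mu$
arbitrarily close to $\mu_*$. This completes the proof of (C).

\section{Discussions and Conclusions}
We have examined the $D$-dimensional gravastar with a cosmological constant
under all linear perturbations of its shell and of the spacetime. The main
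features of the results are as follows:

(i) The entropy argument of Ref.~\cite{Ghosh} is replaced by the dynamical
identity (\ref{energy}). This identity allows the shell to move and includes
the gravitational field on both sides without approximation.

(ii) The cosmological constant decides whether stable models exist. For
$\Lambda=0$ every shell of positive density is compressed and unstable,
whatever its elastic moduli. For $\Lambda>0$ the cosmic repulsion can stretch
the shell, and stable stars exist in every dimension. The instabilities of
Refs.~\cite{YBP,PSP} are therefore not a property of all self-gravitating
shells of positive density.

(iii) Stability and causality are compatible with a photon sphere. The stars
of Sec.~6.3 have $\Lambda R^2\simeq(d^2-1)/4$. In four dimensions they have
$R$ slightly below $3GM$, with $c^2\simeq5/6$ and $c_T^2\simeq1/6$. Their
compactness, just above $2/3$, is within three per cent of the optimal bound
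$12-8\sqrt2\simeq0.686$.

(iv) A stable compact gravastar has cosmological size. In four dimensions
Eq.~(\ref{main}) gives $GM<\frac23\Lambda R^3$, so the mean density is less
than four times that of the ambient vacuum. With the observed value of
$\Lambda$, these stars cannot mimic astrophysical black holes.

(v) We have proved linear mode stability for an infinitely thin shell. We have
not treated nonlinear stability, which is a separate question for objects that
trap light, or shells of finite thickness. The stars that approach the bound in
(C) were constructed without a causality restriction. The optimal compactness
for causal shells lies between $2/(d+1)$ and $4/(1+\sqrt d)^2$, and its exact
value remains open. So does the existence of stable causal perfect fluid shells
for $D\ge5$. The criterion of Sec.~6.1 reduces the non-radial part of both
questions to a study of the static energies $Z_\pm$.

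\end{document}
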